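\documentclass[prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\av}[1]{\left\langle\!\!\left\langle #1\right\rangle\!\!\right\rangle}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Fermi edge polaritons with a mobile hole and dynamical screening: the high-density expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the polariton spectrum of a doped quantum well in a microcavity in the limit of high electron density. The Coulomb interaction is screened dynamically and the hole need not be heavy. We obtain a photon self energy that is asymptotically exact on both sides of the Fermi edge, with closed expressions for the width of the edge and for the complex amplitude of the Mahan enhancement. The polariton branches anticross if and only if the continuum absorbs the photon faster than the hole relaxes. Because the relaxation rate grows only logarithmically with doping, strong coupling survives up to an exponentially large density. We also determine the linewidth of the lower polariton. It sets in with the third power of the excess over a critical density for unpolarized electrons, and with the fourth power for fully polarized ones.
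\end{abstract}

\maketitle

When a quantum well (QW) exchanges energy with a cavity photon faster than either of them decays, the two hybridize into polaritons. These light, interacting bosons have become a standard platform for the study of condensation and superfluidity in the solid state \cite{review}. Their matter component is usually an exciton, and their spectrum is then that of two coupled oscillators.

Free carriers change this picture. A dilute electron gas dresses the exciton and leads to trion- or polaron-polaritons \cite{Rapaport,Sidler,Efimkin}. A dense gas removes the exciton line and leaves an absorption step, the Fermi edge. Gabbay {\em et al.} observed a polariton doublet at this edge \cite{Gabbay}, whereas the splitting almost vanished in the high-mobility sample of Smolka {\em et al.} \cite{Smolka}.

The theory is well developed for an infinitely heavy hole, where the edge is a power law singularity \cite{Mahan,Anderson,ND} that can be coupled to the cavity mode \cite{Averkiev,BW14}. A finite hole mass rounds the singularity and adds a tail of indirect transitions below it \cite{Gavoret,Ruckenstein,Uenoyama}. Baeten and Wouters included this recoil in a ladder approximation with static screening \cite{BW13}. They found that strong coupling persists at high doping, that the lower polariton decays above a critical density, and that the final state interaction (FSI) narrows the upper polariton. Their hole self energy could only be used below the edge, so that their spectra are discontinuous. They left open both a consistent treatment and the role of dynamical screening. The most systematic later work is that of Pimenov {\em et al.} \cite{Pimenov}, who summed the leading logarithms for a heavy hole with a contact interaction in an ideal Fermi gas. Recent variational \cite{Tiene} and mass-gap \cite{Chen} approaches also use contact interactions.

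In this Letter we solve the Coulomb problem itself in the limit of high density, in the spirit of the Gell-Mann--Brueckner expansion \cite{GB}. In contrast to Ref.~\cite{Pimenov}, we keep the electron-electron interaction, do not expand in the mass ratio, and calculate the constants that accompany the logarithms. The results are asymptotic in the usual sense of diagrammatic perturbation theory: omitted diagrams are estimated by power counting, and convergence of the series is not addressed.

We consider a clean 2D gas at zero temperature, with $N$ equally filled spin or valley components ($\hbar=1$). It has Fermi velocity $v=k_F/m_e$, Fermi energy $E_F$ and interaction $V_q=2\pi e^2/q$, where $e^2$ includes the dielectric constant. With the screening wave vector $\kappa=Nm_ee^2$, the dimensionless parameters are
\begin{equation}
\alpha=\frac{e^2}{v},\qquad x=\frac{\kappa}{2k_F}=\frac{N\alpha}{2},\qquad \beta=\frac{m_e}{m_h}.
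\end{equation}
We take $\alpha\to0$ at fixed $N$ and fixed $\beta\neq1$. After exchanging electrons and holes, $\beta>1$ describes p-doping.

The polaritons appear as resonances of the photon spectral function $A(\omega)=-\im D(\omega)/\pi$. For a lossless cavity mode $\omega_c$ at normal incidence,
\begin{equation}
D(\omega)=\frac{1}{\omega-\omega_c-\Pi(\omega)}.
\end{equation}
We measure frequencies from the renormalized Fermi edge, $z=-\Delta=\omega-E_{\rm th}$. Absorption starts a recoil energy $E_R\simeq\beta E_F$ below the edge. The light-matter coupling $g$ enters through the energy $u_0=g^2\nu_r$, where $\nu_r=m_e/[2\pi(1+\beta)]$ is the joint density of states.

We expand $\Pi$ in the dynamical RPA interaction $W(q,\Omega)$, whose spectral function is $B=-\theta(\Omega)\,\im W/\pi$. All derivations are given in the supplemental material. At leading order, one expression covers all frequencies:
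\begin{equation}
\Pi(\omega)\simeq\Pi_0+u_0\ln\frac{\Delta-i\gamma(\Delta)}{E_F}.
\label{eq:LO}
\end{equation}
The real constant $\Pi_0$ only shifts the cavity mode. The relative error in $\im\Pi$ vanishes with $\alpha$, also in the tail where the absorption is weak.

At and above the edge, $\gamma(\Delta)$ equals the half width $\gamma$ of a hole with momentum $k_F$. That this rate rounds the edge is known \cite{Gavoret,Pimenov}. We find its value to be $\gamma=e^2\kappa\,G/\pi$, where for $\beta<1$
\begin{equation}
G=\tau(1-\ln x)-2\!\int_0^\tau\!\eta\coth\eta\,d\eta-\frac{\beta}{2}\Big(\tau^2+\frac{\pi^2}{4}\Big)
\label{eq:G}
\end{equation}
up to terms that vanish with $x$, and
\begin{equation}
\tau=\frac12\ln\left|\frac{1+\beta}{1-\beta}\right|.
\end{equation}
The result for $\beta>1$, where plasmons can be emitted, is Eq.~\eqref{eq:Glight}. Since $e^2\kappa=Nm_ee^4$ is a material constant, the edge broadens only logarithmically with the density, while $E_R$ grows linearly.

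The FSI enters at the next order. For $|z|\ll v\kappa$ we obtain
\begin{equation}
\Pi=\Pi_b+u_0\Big[(1+C)L-\frac{\lambda}{2}L^2\Big],\quad
L=\ln\frac{-z-i\gamma}{E_*},
\label{eq:NLO}
\end{equation}
with a constant background $\Pi_b$ and
\begin{widetext}
\begin{gather}
\lambda=\frac{2\alpha\ln(2/x)}{\pi(1+\beta)},\qquad
E_*=4(1+\beta)\,v\sqrt{k_F\kappa},
\label{eq:lambda}\\
C=\frac{\alpha}{\pi}\left\{\frac{1}{1+\beta}\left[2+\frac{5\pi^2}{6}-\ln\frac2x+2\int_0^\beta F(b)\,db\right]-1-\frac{\pi}{2}-F(\beta)\right\},
\label{eq:C}\\
F(\beta<1)=K\big(\sqrt{1-\beta^2}\big)+iK(\beta)+\frac{\pi}{2\sqrt{1-\beta^2}},\qquad
F(\beta>1)=\frac{i}{\beta}K(1/\beta)+\frac{i\pi}{2\sqrt{\beta^2-1}}.
\label{eq:F}
\end{gather}
\end{widetext}
Here $K$ is the complete elliptic integral of the first kind, as a function of the modulus. In terms of the exact complex threshold $E_{\rm th}-i\gamma$, the corrections to Eq.~\eqref{eq:NLO} are of order $u_0\alpha^2$ and $u_0\alpha|z|/v\kappa$, up to logarithms.

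The coefficient $\lambda$ is Mahan's exponent \cite{Mahan}, evaluated with the reduced mass. Dynamical screening leaves it unchanged, but contributes to the amplitude $C$ at order $\alpha$ and gives it a phase. The excitonic enhancement is largest for $|z|$ near $\gamma$, where it is about $3\alpha\ln^2\!\alpha/[\pi(1+\beta)]$. At fixed mass ratio it thus vanishes at high density. The bound state of the ladder approximation, with binding energy of order $E_*e^{-2/\lambda}\ll\gamma$, cannot be resolved.

Below the edge, the photon creates an electron $\bk$, a hole $-\bp$ and an excitation of the Fermi sea with energy $\Omega=-\Delta-\xi_k-\beta\xi_p$, where $\xi_k=(k^2-k_F^2)/2m_e$. Writing $\int_\bk=\int d^2k/(2\pi)^2$ and $\bk''=\bk+\bk'-\bp$, we have for $\Delta>0$
\begin{widetext}
\begin{gather}
\gamma(\Delta)=\frac{\pi\Delta}{\nu_r}\int_\bk\int_\bp\theta(\xi_k)M_{kp}
\left[B(|\bk-\bp|,\Omega)M_{kp}-V_{\bk-\bp}\int_{\bk'}\theta(\xi_{k'})\theta(-\xi_{k''})V_{\bk'-\bp}M_{k'p}\,\delta(\Omega-\xi_{k'}+\xi_{k''})\right],
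\label{eq:tail}\\
M_{kp}=\frac{1}{\Delta+(1+\beta)\xi_k}-\frac{1}{\Delta+(1+\beta)\xi_p}.
\label{eq:M}
\end{gather}
\end{widetext}
This function equals $\gamma$ for $\Delta\ll v\kappa$ and falls off as $(e^2\kappa\tau/\pi)\ln(E_R/\Delta)$ for $v\kappa\ll\Delta\ll E_R$. Close to the onset of absorption, where $\epsilon=1-\Delta/E_R\ll1$,
\begin{equation}
\gamma(\Delta)\simeq\frac{\beta(1+\beta)^3m_ee^4}{12\sqrt3}\times
\begin{cases}(N-1)\,\epsilon^3,&N>1,\\[2pt] \frac{3}{16}\,\epsilon^4,&N=1.\end{cases}
\label{eq:onset}
\end{equation}
The cubic power was found in Ref.~\cite{Pimenov}. Its coefficient differs by a factor $(1+\beta)^2(N-1)/N$ from what the hole self energy alone gives, because the electron also excites the Fermi sea and because the two final electrons can be identical. For a fully polarized gas the cubic term cancels. An analogous Pauli suppression occurs in the decay of polarons in cold gases \cite{Bruun}.

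We now tune the cavity to the edge. The scale $v\kappa$ grows with the density, so that for a given sample both polaritons eventually lie in the range of Eq.~\eqref{eq:NLO}. The terms of order $\alpha\ln^2\!\alpha$ are absorbed in a renormalized coupling
\begin{equation}
u=u_0\big[1+\re C+\lambda\ln(E_*/u)\big].
\label{eq:u}
\end{equation}
With $w=-(z+i\gamma)/u$ and a renormalized detuning $\delta$, the poles of $D$ obey, up to terms of order $\alpha\ln\alpha$,
\begin{equation}
w+\ln w=-(\delta+i\gamma)/u.
\label{eq:pole}
\end{equation}
Here $\Gamma=\pi u$ is the half width that a photon acquires in the continuum. Equation~\eqref{eq:pole} has a double root, an exceptional point, at $\delta=u$ and $\gamma=\Gamma$. For $\Gamma<\gamma$, a single photonic pole moves through the edge as the detuning is increased. For
\begin{equation}
\Gamma>\gamma,
\label{eq:crit}
\end{equation}
the red detuned photon turns into the edge excitation, and the blue detuned photon lies on a second branch. Equation~\eqref{eq:crit} is therefore the criterion for strong coupling at a Fermi edge.

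When the lower polariton lies a distance $\Delta\gg\gamma$ below the edge, its half width is
\begin{equation}
\gamma_{\rm LP}=\frac{u}{u+\Delta}\,\gamma(\Delta),
\label{eq:LP}
\end{equation}
where the prefactor is its matter fraction. Two densities thus characterize a sample with $u_0\gg e^2\kappa$. The lower polariton is stable as long as $\Delta>E_R$, that is for $n<n_1=Nm_h\Delta/2\pi$. At fixed $\delta$, its width then grows as $(n-n_1)^3$, or as $(n-n_1)^4$ for $N=1$. The anticrossing persists up to
\begin{equation}
n_2\simeq\frac{N\kappa^2}{16\pi}\exp\left[\frac{2}{\tau}\left(\frac{\pi^2u_0}{e^2\kappa}-G_0\right)\right],
\label{eq:n2}
\end{equation}
where $G_0=G+\tau\ln x$ depends only on the mass ratio. The strong coupling found in Ref.~\cite{BW13} is thus lost in the end, but only at an exponentially large density.

For the upper polariton our conclusion differs from that of the ladder approximation. Its pole has a half width larger than $\Gamma$. By Eq.~\eqref{eq:u} the FSI increases $u$, so that it enlarges the splitting and this bound on the width by the same factor. It does not narrow the upper polariton at high density.

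The criterion \eqref{eq:crit} allows for both a resolved doublet \cite{Gabbay} and its collapse \cite{Smolka}. The comparison can only be qualitative, because $\kappa/k_F$ is not small in these samples. For such densities the unexpanded rate \eqref{eq:Gint} remains the leading term in $1/N$. It would be interesting to add the finite width of the well, disorder and temperature, and to test the change of exponent in Eq.~\eqref{eq:onset} by polarizing the electron spins.

\begin{thebibliography}{99}
\bibitem{review} I. Carusotto and C. Ciuti, Rev. Mod. Phys. {\bf 85}, 299 (2013).
\bibitem{Rapaport} R. Rapaport {\em et al.}, Phys. Rev. Lett. {\bf 84}, 1607 (2000).
\bibitem{Sidler} M. Sidler {\em et al.}, Nat. Phys. {\bf 13}, 255 (2017).
\bibitem{Efimkin} D. K. Efimkin and A. H. MacDonald, Phys. Rev. B {\bf 95}, 035417 (2017).
\bibitem{Gabbay} A. Gabbay {\em et al.}, Phys. Rev. Lett. {\bf 99}, 157402 (2007).
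\bibitem{Smolka} S. Smolka {\em et al.}, Science {\bf 346}, 332 (2014).
\bibitem{Mahan} G. D. Mahan, Phys. Rev. {\bf 153}, 882 (1967); {\bf 163}, 612 (1967).
\bibitem{Anderson} P. W. Anderson, Phys. Rev. Lett. {\bf 18}, 1049 (1967).
\bibitem{ND} P. Nozi\`eres and C. T. De Dominicis, Phys. Rev. {\bf 178}, 1097 (1969).
\bibitem{Averkiev} N. S. Averkiev and M. M. Glazov, Phys. Rev. B {\bf 76}, 045320 (2007).
\bibitem{BW14} M. Baeten and M. Wouters, arXiv:1404.2048.
\bibitem{Gavoret} J. Gavoret, P. Nozi\`eres, B. Roulet, and M. Combescot, J. Phys. (Paris) {\bf 30}, 987 (1969).
\bibitem{Ruckenstein} A. E. Ruckenstein and S. Schmitt-Rink, Phys. Rev. B {\bf 35}, 7551 (1987).
\bibitem{Uenoyama} T. Uenoyama and L. J. Sham, Phys. Rev. Lett. {\bf 65}, 1048 (1990); P. Hawrylak, Phys. Rev. B {\bf 44}, 3821 (1991).
\bibitem{BW13} M. Baeten and M. Wouters, arXiv:1301.4119; see also Eur. Phys. J. B {\bf 88}, 91 (2015).
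\bibitem{Pimenov} D. Pimenov, J. von Delft, L. Glazman, and M. Goldstein, Phys. Rev. B {\bf 96}, 155310 (2017).
\bibitem{Tiene} A. Tiene {\em et al.}, arXiv:2109.12994.
\bibitem{Chen} X. Chen, E. Dizer, E. Ramos Rodr\'iguez, and R. Schmidt, Phys. Rev. Lett. {\bf 135}, 193401 (2025); E. Ramos Rodr\'iguez {\em et al.}, arXiv:2608.30539.
\bibitem{GB} M. Gell-Mann and K. A. Brueckner, Phys. Rev. {\bf 106}, 364 (1957).
\bibitem{Bruun} G. M. Bruun and P. Massignan, Phys. Rev. Lett. {\bf 105}, 020403 (2010).
\bibitem{Stern} F. Stern, Phys. Rev. Lett. {\bf 18}, 546 (1967).
\bibitem{Janak} J. F. Janak, Phys. Rev. {\bf 178}, 1416 (1969).
\bibitem{Galitski} V. M. Galitski and S. Das Sarma, Phys. Rev. B {\bf 70}, 035111 (2004).
\bibitem{Rosch} A. Rosch and T. Kopp, Phys. Rev. Lett. {\bf 75}, 1988 (1995).
\end{thebibliography}

\onecolumngrid
\newpage

\begin{center}
{\huge\bf Supplemental material}
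\end{center}

\section{Power counting and structure of the Fermi edge}

We first identify the diagrams that contribute at high density. The photon couples with strength $g/\sqrt S$ to $\sum_\bk c^\dagger_\bk d^\dagger_{-\bk}$, where $c^\dagger$ creates an electron in one of the $N$ components, $d^\dagger$ creates the hole and $S$ is the area. All charges interact through $V_q$. In the variables $y=q/2k_F$ and $s=\Omega/qv$, the retarded RPA interaction is \cite{Stern}
\begin{equation}
W=\frac{2\pi e^2}{q+\kappa U},\qquad
U=1+\frac{i}{2y}\big[f(s-y)-f(s+y)\big],\qquad f(t)=\sqrt{1-t^2},
\label{eq:W}
\end{equation}
with $f$ continued through the upper half plane. For $y\to0$ one has $U\to U_0=1+is/f(s)$. We denote the static interaction by $W_s(q)=V_q-2\int d\Omega\,B/\Omega$.

A line with $q\sim\kappa$ and $\Omega\sim v\kappa$ brings a phase space factor $v\kappa^3$, an interaction $e^2/\kappa$ and two propagators $(v\kappa)^{-2}$. The product is $\alpha$. The same holds for $q\sim k_F$, and the range in between gives logarithms. A closed electron loop compensates at most one factor $\alpha$, since $Nm_eW\lesssim1$. A diagram with $n_W$ lines and $n_L$ closed loops is thus at most of order $\alpha^{n_W-n_L}$, up to logarithms. Loops with two vertices are already contained in $W$. This leaves three diagrams at first order: the electron self energy, the hole self energy and one rung.

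Near the edge, two kinds of insertion are enhanced. A further rung gives a factor of order $\lambda\ln(E_*/|z|)$, which is still small at $|z|\sim\gamma\sim\alpha^2E_F|\ln\alpha|$. An on-shell self energy gives a factor $\Sigma/z$ and has to be summed to all orders. This summation moves the propagator poles to their exact positions. The electron at $k_F$ is undamped, so that the effect is to replace $z$ by $z+i\gamma$, with $z$ measured from the renormalized edge. If $Z_{e,h}$ and $v_{e,h}$ are the residues and velocities at $k_F$, the singular part of the dressed bubble is
\begin{equation}
g^2Z_eZ_h\frac{k_F}{2\pi}\int_{k_F}\frac{dk}{z+i\gamma-(v_e+v_h)(k-k_F)}
=u_0Z_eZ_h\frac{(1+\beta)v}{v_e+v_h}\ln(-z-i\gamma)+\text{regular}.
\label{eq:bubble}
\end{equation}
The self energies and the rung vary on the scale $v\kappa\gg\gamma$. Evaluating them at threshold causes the error quoted below Eq.~\eqref{eq:F}.

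With the notation $\av{h}=\int_\bq\int d\Omega\,B(q,\Omega)\,h$ and $\xi'=\xi_{\bk+\bq}$, the self energies read
\begin{equation}
\Sigma_h(k,E)=\av{\frac{1}{E-\beta\xi'-\Omega+i0}},\qquad
\Sigma_e(k,E)=-\int_\bq V_q\,\theta(-\xi')+\av{\frac{\theta(\xi')}{E-\xi'-\Omega}+\frac{\theta(-\xi')}{E-\xi'+\Omega}}.
\label{eq:Sigma}
\end{equation}
Both energies are measured from their values at $k_F$.

\section{Decay rate of the valence band hole}

Here we derive Eq.~\eqref{eq:G}. We write $c=\sin\psi$ for the cosine of the angle between $\bq$ and $-\bk$. From Eqs.~\eqref{eq:W} and \eqref{eq:Sigma}, $\gamma=-\im\Sigma_h(k_F,0)=e^2\kappa\,G/\pi$ with
\begin{equation}
G=\im\Phi,\qquad
\Phi=\int_0^{\pi/2}d\psi\int_0^{c}dy\,\frac{U}{y+xU},\qquad s=\beta(c-y).
\label{eq:Gint}
\end{equation}

Let first $\beta<1$, and put $\sin\vartheta=\beta c$, $r=\cos\vartheta$ and $\sigma=\cos\psi$. We split the $y$ integral at $x\ll y_0\ll1$. Below $y_0$ we can use $U=U_0=e^{i\vartheta}/r$, which gives
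\begin{equation}
U_0\ln\frac{y_0}{xU_0}=\ln\frac{y_0r}{x}+\vartheta\tan\vartheta+i\Big[\tan\vartheta\,\ln\frac{y_0r}{x}-\vartheta\Big].
\label{eq:soft}
\end{equation}
Above $y_0$ we can set $x=0$. The arguments $t_\pm=s\pm y=\beta c\pm(1\mp\beta)y$ stay in $[-1,1]$, so that the real part is $\ln(c/y_0)$. In the imaginary part we integrate by parts. The upper boundary term vanishes because $t_\pm=\pm c$ at $y=c$, and hence
\begin{equation}
\int_{y_0}^c\frac{f(t_-)-f(t_+)}{2y^2}\,dy=\tan\vartheta+\frac{1+\beta}{2}I_-+\frac{1-\beta}{2}I_+,\qquad
I_\pm=\int_{t_\pm(y_0)}^{\pm c}\frac{t\,dt}{(t-\beta c)f(t)}.
\label{eq:hard}
\end{equation}
The last integrand has the primitive $\arcsin t+\tan\vartheta\,\ln|(t-\beta c)/(1-\beta ct+rf(t))|$, from which
\begin{equation}
I_\pm=\pm\psi-\vartheta+\tan\vartheta\,\ln\frac{2r^2c}{y_0[1+\cos(\psi\pm\vartheta)]}.
\end{equation}
For the angular integral we use $\beta=\tanh\tau$ and substitute $\sigma=\sinh\eta/\sinh\tau$. Then
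\begin{equation}
\tan\vartheta\,d\psi=-d\eta,\quad r=\frac{\cosh\eta}{\cosh\tau},\quad
1+\cos(\psi\pm\vartheta)=(r+\sigma)e^{\mp(\tau-\eta)},\quad
\frac{c}{r+\sigma}=\cosh\tau\sqrt{\frac{\sinh(\tau-\eta)}{\sinh(\tau+\eta)}}.
\label{eq:subst}
\end{equation}
The scale $y_0$ cancels between Eqs.~\eqref{eq:soft} and \eqref{eq:hard}, and we are left with
\begin{equation}
G=\int_0^\tau d\eta\left[1+\ln\frac{2r^3c}{x(r+\sigma)}-\beta(\tau-\eta)\right]-\int_0^{\pi/2}(2\vartheta+\beta\psi)\,d\psi .
\end{equation}
The last relation in \eqref{eq:subst}, together with $\sinh2\eta=2\sinh\eta\cosh\eta$, gives $\int_0^\tau\ln[2c/(r+\sigma)]\,d\eta=-\int_0^\tau\ln r\,d\eta$. Therefore
\begin{equation}
G=\tau(1-\ln x)-2Q-\frac{\beta}{2}\Big(\tau^2+\frac{\pi^2}{4}\Big),\qquad
Q=\int_0^{\pi/2}\vartheta\,d\psi-\int_0^\tau\ln r\,d\eta .
\end{equation}
Since $\partial_\beta\int\vartheta\,d\psi=\tau/\beta$, we have $dQ/d\tau=\tau/(\sinh\tau\cosh\tau)+\tau\tanh\tau=\tau\coth\tau$. With $Q(0)=0$ this is Eq.~\eqref{eq:G}.

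Static screening would replace the square bracket in Eq.~\eqref{eq:soft} by $\tan\vartheta\,[\ln(y_0/x)-1]$. It thus overestimates $G$ by $Q-\tau$, which is only $\beta^3/9$ for a heavy hole. In that limit Eq.~\eqref{eq:Gint} gives, for any $x$,
\begin{equation}
G\simeq\beta\int_0^1\frac{y\,dy}{(y+x)^2}\left[1-\frac{y\arccos y}{f(y)}\right].
\end{equation}
For $x\to0$ this tends to $\beta(-\ln x-1-\pi^2/8)$, in agreement with Eq.~\eqref{eq:G}.

For $\beta>1$ we use that $\Phi$ is analytic in the upper half of the $\beta$ plane, because $W$ is retarded. The expansion in $x$ can be continued to real $\beta>1$, since the singular point $\beta c=1$ then lies inside the range of $\psi$ and the contour can be deformed around it. The real part of $\Phi$ for $\beta<1$ follows from Eq.~\eqref{eq:soft}. Up to a real term that is independent of $\beta$, it is
\begin{equation}
\int_0^{\pi/2}(\ln r+\vartheta\tan\vartheta)\,d\psi=\frac{\pi}{2}\ln\frac{1+\sqrt{1-\beta^2}}{2}-\frac{\pi}{4}\ln(1-\beta^2)=\pi\ln\cosh\frac{\tau}{2}.
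\end{equation}
The continuation amounts to $\tau\to\tau+i\pi/2$ in $\Phi$. Taking the imaginary part afterwards, we find
\begin{equation}
G=\tau(1-\ln x)-2\int_0^\tau\eta\tanh\eta\,d\eta-\frac{\beta\tau^2}{2}+\frac{\pi}{2}\arcsin\frac1\beta,\qquad\beta>1.
\label{eq:Glight}
\end{equation}
As a check, for $\beta\to\infty$ one can integrate Eq.~\eqref{eq:Gint} directly, first over $s$. The regions above and below $y_0$ contribute $1/2-\ln y_0$ and $\ln(y_0/x)+\pi/2$ to $\beta G$, the latter including the plasmon pole. Their sum agrees with Eq.~\eqref{eq:Glight}.

\section{Final state interaction and dynamical screening}

We now calculate the constants in Eq.~\eqref{eq:NLO}. In the rung we write $W=W_s+\delta W$ and treat the two parts in turn.

The static rung contributes $-g^2\int_\bk\int_{\bk'}\theta(\xi_k)\theta(\xi_{k'})W_s(|\bk-\bk'|)/[(z-X)(z-X')]$, with $X=(1+\beta)\xi_k$ and $X'=(1+\beta)\xi_{k'}$. For small $z>0$ it multiplies the free absorption by $1+Y$, where
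\begin{equation}
Y=2\nu_r\int_z^\infty\frac{dX'}{X'}\,\overline W,\qquad
\overline W=\frac{4e^2}{k'}K\Big(\frac{k_F}{k'}\Big)-\frac{2e^2}{k_F}\int_0^\infty\frac{\kappa\,d\eta}{p\cosh\eta+\kappa},\qquad p=k'-k_F.
\end{equation}
Here $\overline W$ is the angular average of $W_s$ at $k=k_F$. Its first term is the average of $V$. The second is that of $V-W_s$, which is dominated by small angles and was parametrized by $q=p\cosh\eta$. With $p_0=z/[(1+\beta)v]\ll\kappa$, the two terms lead to
\begin{equation}
8\int_0^{1-p_0/k_F}\frac{K(t)\,dt}{1-t^2}\simeq\ln^2\frac{8k_F}{p_0}+\frac{\pi^2}{3},\qquad
2\int_0^\infty\ln\Big(1+\frac{\kappa}{p_0\cosh\eta}\Big)d\eta\simeq\ln^2\frac{2\kappa}{p_0}+\frac{\pi^2}{4},
\end{equation}
each multiplied by $e^2/k_F$. For the first, we write $1/(1-t^2)=1/(1+t)+t/(1-t^2)$ and use $\int_0^1K\,dt/(1+t)=\pi^2/8$ and
\begin{equation}
\int_0^1K(t)(1-t^2)^{j-1}t\,dt=\frac{\pi}{4}\left[\frac{(j-1)!}{(j-1/2)!}\right]^2=\frac{16^j}{4j^2}-\frac{\pi^2}{12}+O(j).
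\end{equation}
In this expansion $16^j/4j^2$ corresponds to the squared logarithm and $-\pi^2/12$ is the constant. The second follows from $\int_0^\infty\ln(1+\cosh b/\cosh\eta)\,d\eta=b^2/2+\pi^2/8$. Subtracting, we get
\begin{equation}
Y=\lambda\ln\frac{E_*}{z}+C_s,\qquad C_s=\frac{\pi\alpha}{12(1+\beta)},
\end{equation}
with $\lambda$ and $E_*$ as in Eq.~\eqref{eq:lambda}. The analytic function with this absorption is $u_0(C_sL-\lambda L^2/2)$, up to a regular term.

The dynamical part $\delta W$ vanishes at zero frequency. It therefore gives a logarithm when the pair on one side of the rung is on shell, but no squared logarithm. It acts as a correction $\delta\Lambda$ to each of the two photon vertices:
\begin{equation}
\delta\Lambda=-i\int_\bq\int\frac{dE}{2\pi}\,\delta W\,G_eG_h,\qquad
G_e=\frac{1}{E-\xi'+i0\,\mathrm{sgn}\,\xi'},\qquad G_h=\frac{1}{-E-\beta\xi'+i0}.
\end{equation}
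For the time-ordered functions we have the identities
\begin{equation}
G_eG_h=\frac{\beta G_h-G_e}{(1+\beta)E},\qquad
\frac{\delta W}{E}=\int d\Omega\,\frac{B}{\Omega}\left[\frac{1}{E-\Omega+i0}+\frac{1}{E+\Omega-i0}\right].
\end{equation}
The $E$ integral is now done by residues. Together with the residues $Z=1+\partial_E\Sigma$ from Eq.~\eqref{eq:Sigma}, this yields
\begin{gather}
\delta\Lambda=\frac{1}{1+\beta}\av{\frac{\beta}{\Omega(\Omega+\beta\xi'-i0)}+\frac{1}{\Omega(\Omega+|\xi'|)}},\nonumber\\
\delta Z_h=-\av{\frac{1}{(\Omega+\beta\xi'-i0)^2}},\qquad
\delta Z_e=-\av{\frac{1}{(\Omega+|\xi'|)^2}}.
\label{eq:three}
\end{gather}
These integrals converge at $q\sim\kappa$, where $U=U_0$ and $\xi'=qv\cos\theta$. Their integrands $h(\Omega,\xi')$ are homogeneous of degree $-2$, so that the $q$ integral can be done at fixed $s$:
\begin{equation}
\av{h}=\frac{\alpha}{\pi}\int_0^\infty ds\,\varphi(s)\int_0^{2\pi}\frac{d\theta}{2\pi}\,h(s,\cos\theta),\qquad
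\varphi=-\im\!\int_0^\infty\!\frac{dq}{q+\kappa U_0}=\begin{cases}\arcsin s,&s<1,\\ \pi,&s>1.\end{cases}
\end{equation}
The range $s>1$ is the plasmon contribution. Note that $\varphi$ jumps by $\pi/2$ at $s=1$.

For the hole, the angular average of $1/(s+\beta\cos\theta-i0)$ is $J_h=[(s-i0)^2-\beta^2]^{-1/2}$, which equals $i/\sqrt{\beta^2-s^2}$ for $s<\beta$. An integration by parts gives
\begin{equation}
\delta Z_h=-\frac{\alpha}{\pi}F(\beta),\qquad
F(\beta)=\int J_h\,d\varphi=\int_0^1\frac{J_h\,ds}{\sqrt{1-s^2}}+\frac{\pi}{2}J_h(1),
\end{equation}
which is Eq.~\eqref{eq:F}. Because $\partial_\beta(\beta J_h/s)=-\partial_sJ_h$, the hole term of the vertex is $\int ds\,\varphi\,\beta J_h/s=\int_0^\beta F(b)\,db$.

For the electron, the average of $1/(s+|\cos\theta|)$ is $J_e=(2/\pi)\,\mathrm{arcsech}\,s/\sqrt{1-s^2}$ for $s<1$ and $J_e=(2/\pi)\,\mathrm{arcsec}\,s/\sqrt{s^2-1}$ for $s>1$. Substituting $s=\mathrm{sech}\,\eta$ below $s=1$, we obtain
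\begin{equation}
\int J_e\,d\varphi=\frac2\pi\int_0^\infty\frac{\eta\,d\eta}{\sinh\eta}+1=\frac\pi2+1,\qquad
\int_0^\infty\frac{\varphi J_e}{s}\,ds=\frac4\pi\int_0^\infty\eta\arctan(e^{-\eta})\,d\eta+\frac{\pi^2}{4}=\frac{3\pi^2}{8}.
\end{equation}
Hence
\begin{equation}
\delta Z_e=-\frac{\alpha}{\pi}\Big(1+\frac\pi2\Big),\qquad
\delta\Lambda=\frac{\alpha}{\pi(1+\beta)}\left[\frac{3\pi^2}{8}+\int_0^\beta F(b)\,db\right].
\end{equation}

The velocities follow by differentiating Eq.~\eqref{eq:Sigma} along the mass shell. The derivatives of the denominators carry an extra factor $q/k_F$ relative to Eq.~\eqref{eq:three} and are of order $\alpha^2\ln\alpha$. Only the step functions in $\Sigma_e$ contribute at first order. They combine into an average of $W_s$ over the Fermi circle:
\begin{equation}
\delta v_e=\frac{k_F}{2\pi}\int_0^{2\pi}\frac{d\theta}{2\pi}\,W_s\Big(2k_F\sin\frac\theta2\Big)\cos\theta=\frac{\alpha v}{\pi}\Big(\ln\frac2x-2\Big),\qquad\delta v_h=0 .
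\end{equation}
Adding the rung to Eq.~\eqref{eq:bubble} gives Eq.~\eqref{eq:NLO} with
\begin{equation}
C=C_s+2\,\delta\Lambda+\delta Z_e+\delta Z_h-\frac{\delta v_e}{(1+\beta)v},
\end{equation}
which is Eq.~\eqref{eq:C}.

The values of $\delta v_e$ and $\delta Z_e$ are the known ones for the 2D electron gas \cite{Janak,Galitski}. For $\beta\to0$, $\delta Z_h$ diverges as $-(\alpha/\pi)\ln(1/\beta)$. The coefficient equals the Fermi circle average of $N(m_eW_s/2\pi)^2$, which is Anderson's exponent, as it should be for a heavy particle \cite{Rosch}.

\section{Absorption below the Fermi edge}

For $\Delta\gg\gamma$ no resummation is needed and the golden rule applies. Let $|f\rangle$ be a final state at the photon energy. The equation of motion of the pair operator gives
\begin{equation}
-[\Delta+(1+\beta)\xi_k]\,\langle f|c^\dagger_\bk d^\dagger_{-\bk}|0\rangle
=\frac1S\sum_\bq V_q\,\langle f|\big(c^\dagger_{\bk+\bq}d^\dagger_{-\bk}-c^\dagger_\bk d^\dagger_{-\bk+\bq}\big)\rho_\bq|0\rangle ,
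\end{equation}
where $\rho_\bq$ is the electron density operator. We omitted the direct attraction within the pair, which does not excite the Fermi sea at this order.

Take $f$ to contain an electron $\bk$, a hole $-\bp$ and an excitation $n$ of the gas, and sum over the momentum of the pair operator. The amplitude is $gS^{-3/2}V_qM_{kp}\langle n|\rho_\bq|0\rangle$, with $\bq=\bk-\bp$. The relation $S^{-1}V_q^2\sum_n|\langle n|\rho_\bq|0\rangle|^2\delta(\Omega-\Omega_n)=B$ then yields the first term of Eq.~\eqref{eq:tail}, if we define $-\im\Pi=u_0\gamma(\Delta)/\Delta$.

When $n$ contains an electron $\bk'$ of the same component as $\bk$, the amplitude with $\bk\leftrightarrow\bk'$ has to be subtracted. The interference is the second term of Eq.~\eqref{eq:tail}. Up to logarithms it contributes $u_0\alpha^2$ to $\im\Pi$, against $u_0\alpha^2E_F/\Delta$ for the first term. It thus matters only for $\Delta\sim E_F$, where $q\sim k_F$ and the bare interaction can be used. The denominators in Eq.~\eqref{eq:M} never vanish, because $\Omega>0$ implies $\beta\xi_p<-\Delta$.

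For $\Delta\ll E_F$ we introduce $E=\Delta+(1+\beta)\xi_k$ and $T=\xi_k-\xi_p$, so that
\begin{equation}
\gamma(\Delta)=\Delta\int_\Delta^\infty\frac{dE}{E^2}R(E),\qquad
R(E)=\pi\int_\bq B(q,\beta T-E)\left[1-\frac{E}{(1+\beta)T}\right]^{-2}.
\label{eq:R}
\end{equation}
Since $R(0)=\gamma$, the golden rule agrees with the resummed logarithm in the overlap region $\gamma\ll\Delta\ll v\kappa$. Equation~\eqref{eq:LO} reduces to each of them in its own range, and therefore holds throughout. For $\Delta\gg v\kappa$, the condition $\beta T>E$ cuts off the $q$ integral at $q\sim\Delta/\beta v$ instead of $\kappa$. This replaces $-\tau\ln x$ by $\tau\ln(E_R/\Delta)$.

Equation~\eqref{eq:R} also checks the phase of $C$ independently. Matching the terms in $\ln\Delta$ with Eq.~\eqref{eq:NLO} requires $\im C=R'(0)$. For $\beta<1$, direct differentiation gives
\begin{equation}
R'(0)=\frac{\alpha}{\pi}\int_0^{\pi/2}d\theta\left[\frac{2\varphi(\beta\cos\theta)}{(1+\beta)\cos\theta}-\varphi'(\beta\cos\theta)\right]
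=\frac{\alpha}{\pi}\left[\frac{2}{1+\beta}\int_0^\beta K(b)\,db-K(\beta)\right],
\end{equation}
which is indeed the imaginary part of Eq.~\eqref{eq:C}. Matching the constant terms fixes the background absorption:
\begin{equation}
-\im\Pi_b=u_0\lim_{\Delta\to0}\left[\frac{\gamma(\Delta)-\gamma}{\Delta}+\im C\,\ln\frac{\Delta}{E_*}\right].
\label{eq:back}
\end{equation}

At the onset of absorption $p\to0$, and $\bk$, $\bk'$ and $\bk''=\bk+\bk'$ all lie on the Fermi circle. The angle $\phi$ between $\bk$ and $\bk'$ is then $\pm2\pi/3$, both momentum transfers equal $k_F$, and $M=(1+\beta)/E_R$. From $\xi_{k''}\simeq E_F(1+2\cos\phi)$, the two solutions together give $d\phi/2\pi=d\xi_{k''}/(\sqrt3\pi E_F)$. The four energies $\xi_k$, $\xi_{k'}$, $|\xi_{k''}|$ and $p^2/2m_h$ have constant densities of states and add up to $\epsilon E_R$. This leaves a phase space $(\epsilon E_R)^3/6$. Each of the $N-1$ components that differ from the photoexcited one therefore contributes
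\begin{equation}
-\im\Pi=\pi g^2V_{k_F}^2\frac{(1+\beta)^2}{E_R^2}\Big(\frac{m_e}{2\pi}\Big)^2\frac{m_h}{2\pi}\,\frac{(\epsilon E_R)^3}{6\sqrt3\pi E_F}
=\frac{u_0\alpha^2(1+\beta)^3}{6\sqrt3}\,\epsilon^3 .
\end{equation}
For the photoexcited component, $V_{k_F}^2$ is replaced by $\frac12(V_{\bk-\bp}-V_{\bk'-\bp})^2$. The variation of $M$ is of order $\epsilon$ and can be neglected next to $p/k_F\sim\sqrt\epsilon$. With $|\bk-\bk'|^2=3k_F^2$, the average over the direction of $\bp$ is $\frac34V_{k_F}^2p^2/k_F^2$. The mean of $p^2/k_F^2$ over the phase space is $\epsilon/4$, so that the relative weight is $3\epsilon/16$. Using $\alpha^2E_R=\beta m_ee^4/2$, we arrive at Eq.~\eqref{eq:onset}. In that equation $\epsilon$ is to be measured from the renormalized onset.

The cancellation for identical electrons is due to a symmetry. At $p=0$, the reflection about $\bk''$ interchanges $\bk$ and $\bk'$. The amplitude is even under this reflection and odd under the exchange of the two fermions, so that it vanishes.

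\section{Polariton poles and exceptional point}

We insert $L=\ln(u/E_*)+\ln w$ in Eq.~\eqref{eq:NLO} and use Eq.~\eqref{eq:u}. All real constants are absorbed in the detuning $\delta$. To first order in $\alpha$, the poles of $D$ obey
\begin{equation}
w+(1+i\,\im C)\ln w-\frac{\lambda}{2}\ln^2w=-\frac{\delta+i(\gamma-\gamma_b)}{u},\qquad
\gamma_b=-\im\Pi_b-u_0\,\im C\,\ln\frac{u}{E_*},
\label{eq:polefull}
\end{equation}
where $\im\Pi_b$ is given by Eq.~\eqref{eq:back}. Dropping $\lambda$, $\im C$ and $\gamma_b$ gives Eq.~\eqref{eq:pole}.

The region $\im z>-\gamma$ corresponds to $-\pi<\arg w<0$. In this half plane the derivative of $w+\ln w$ has a positive imaginary part, so that the map is one to one. It sends the positive real axis to the whole real line. The negative real axis covers the half line $(-\infty,-1]-i\pi$ twice, with a turning point at $w=-1$. The image is thus the lower half plane, slit along this half line. For $\gamma\neq\Gamma$ there is consequently exactly one pole with $\im z>-\gamma$ at every detuning.

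For $\delta\to-\infty$ this pole is the photon. As $\delta$ increases, the right hand side of Eq.~\eqref{eq:pole} moves to the left along a horizontal line. If $\gamma>\Gamma$ it passes below the slit, $\re w\to-\infty$, and the pole becomes the photon again, $z\simeq\delta+u\ln(\delta/u)-i\Gamma$. If $\gamma<\Gamma$ it passes above the slit, $w\to0$, and the pole merges with the edge at $z=-i\gamma$. The blue detuned photon is then a different pole, the upper polariton. This establishes Eq.~\eqref{eq:crit}. Solving $\gamma=\pi u_0$ for $n=Nk_F^2/4\pi$ gives Eq.~\eqref{eq:n2}.

The imaginary part of Eq.~\eqref{eq:pole} reads $\im z=u\arg w$. The upper polariton has $\arg w<-\pi$, so that its half width exceeds $\Gamma$. For the lower polariton at $\Delta\gg\gamma$, Eq.~\eqref{eq:LO} gives $-\im\Pi\simeq u\gamma(\Delta)/\Delta$ and $1-\partial_\omega\re\Pi\simeq1+u/\Delta$. Their ratio is Eq.~\eqref{eq:LP}.

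Finally, we restore the first order terms of Eq.~\eqref{eq:polefull}. Since $w+\ln w$ is stationary at the exceptional point, they can be evaluated at $\ln w=-i\pi$. There they add up to $\pi\,\im C+\pi^2\lambda/2$, which is real. They shift the detuning of the exceptional point but not the critical damping. Through first order in $\alpha$, the criterion \eqref{eq:crit} therefore keeps its form, with the exact hole width $\gamma$ and with $\Gamma=\pi u+\gamma_b$.

\end{document}
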